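\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Pp}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathbb W}
\newcommand{\s}{\mathfrak S}
\newcommand{\Sc}{\mathbb S}
\newcommand{\h}{\mathsf h}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Gr}{Gr}
\renewcommand{\arraystretch}{1.2}

\begin{document}
\title{The orbifold cohomology of moduli of curves of genus $4$ and $5$}
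\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the additive orbifold cohomology of the moduli stacks of smooth curves of genus $4$ and $5$, with the Hodge numbers of every twisted sector. This extends the genus $3$ theorem of Pagani and Tommasi to all genera in which the ordinary rational cohomology of $\M_g$ is known. For general $g$ we determine the cohomology of the bielliptic sector, and we prove that the contribution of the twisted sectors, shifted by $g-2$, stabilizes.
\end{abstract}
\maketitle

\section{Introduction}

Chen and Ruan \cite{CR} attached to an orbifold a cohomology theory that detects its automorphism groups; the algebraic version is due to Abramovich, Graber and Vistoli \cite{AGV}. Additively, it is the cohomology of the inertia stack, which parametrizes objects together with an automorphism. The components on which the automorphism is nontrivial are the \emph{twisted sectors}. Every component $Y$ has a rational \emph{age}, and the orbifold Poincar\'e polynomial is
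\[P^{CR}=\sum_Y t^{2\age(Y)}\sum_i\dim H^i(Y)\,t^i .\]

For the moduli stack $\M_g$ of smooth curves, this polynomial is known in genus $2$ by work of Spencer and Pagani (see \cite{Pa1}), and in genus $3$ by work of Pagani and Tommasi \cite{PT}. Following an idea of Fantechi, the latter paper describes the twisted sectors in any genus as moduli stacks of cyclic covers, and gives their ages. What remains is to find the cohomology of these stacks, and of $\M_g$ itself. Beyond genus $3$, the cohomology of $\M_g$ has been computed for $g=4$ by Tommasi \cite{To} and for $g=5$ by Bergstr\"om and Wennink \cite{BW}. To our knowledge it is not known in any higher genus.

We determine the cohomology of the $72$ twisted sectors of $\M_4$ and of the $76$ twisted sectors of $\M_5$. Write $\langle r_1,\dots,r_n\rangle=\sum_i(t^{r_i}+t^{-r_i})$.

\begin{theorem}\label{g4}
The orbifold cohomology of $\M_4$ has dimension $122$, and $P^{CR}(\M_4)$ equals
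\begin{align*}
&1+2t^2+t^3+2t^4+t^5+5t^6+6t^7+19t^8+21t^9+4t^{10}\\
&+t^{\frac{13}2}(1+2t+2t^2+t^3)+t^{\frac{14}3}(1+2t^2+3t^3+3t^4+2t^5)\\
&+t^{\frac{16}3}(1+t+4t^2+4t^3+t^4)+t^8\langle\tfrac25,\tfrac45\rangle\\
&+t^9\langle\tfrac15,\tfrac35,\tfrac16,\tfrac56,\tfrac19,\tfrac59,\tfrac59,\tfrac79,\tfrac79,\tfrac{17}9,\tfrac1{15},\tfrac7{15},\tfrac{11}{15},\tfrac{13}{15}\rangle .
\end{align*}
\end{theorem}

\begin{theorem}\label{g5}
The orbifold cohomology of $\M_5$ has dimension $197$, and $P^{CR}(\M_5)$ equals
\begin{align*}
&1+t^2+t^3+2t^4+2t^5+2t^6+3t^7+6t^8+9t^9+15t^{10}+30t^{11}+37t^{12}+t^{13}+t^{14}\\
&+t^{\frac{15}2}(1+3t+3t^2+6t^3+10t^4+7t^5+2t^6)\\
&+t^{\frac{22}3}(1+t+t^3+5t^4+3t^5+t^6)+t^{\frac{26}3}(1+2t+4t^2+3t^3+2t^4)\\
&+t^{12}\langle\tfrac1{11},\tfrac2{11},\tfrac2{11},\tfrac3{11},\tfrac4{11},\tfrac4{11},\tfrac6{11},\tfrac6{11},\tfrac7{11},\tfrac8{11},\tfrac9{11},\tfrac{10}{11},\tfrac{12}{11},\tfrac{14}{11},\tfrac{27}{11}\rangle .
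\end{align*}
\end{theorem}

The hardest sector in \cite{PT}, that of bielliptic curves, is treated there by the Vassiliev--Gorinov method. We instead pull back Getzler's resolution for configuration spaces \cite{Ge2} to the space of covers of a fixed curve. This applies to all branched covers, and it handles the bielliptic sector $\mathcal B_g$ in every genus. For $k=1,2$ and $j>0$, put $\mathsf E_j(k)=0$ if $j$ is odd, and $\mathsf E_j(k)=kL^{j+1}+\mathsf S_{j+2}(k)$ if $j$ is even. Here $L=[\Q(-1)]$, and $\mathsf S_{j+2}(k)$ is the Hodge structure of types $(j+1,0),(0,j+1)$ attached to the cusp forms of weight $j+2$ for $\Gamma_1(k)$.

\begin{theorem}\label{biell}
For every $g\ge3$, the polynomial $\sum_i[H^i(\mathcal B_g)]t^i$ equals
\[1+L^2t^3+\sum_{j=1}^{g-2}L^j\mathsf E_j(1)t^{2j+1}+\sum_{j=1}^{g-3}L^{j+2}\mathsf E_j(1)t^{2j+4}+L^{g-1}\mathsf E_{g-2}(2)t^{2g-2}.\]
In particular, $H^\bullet(\mathcal B_g)$ is of Tate type if and only if $g\le7$ or $g\in\{9,11\}$.
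\end{theorem}

For $g=3$ this is the result of \cite{PT}. The cohomology of $\M_g$ is of Tate type exactly when $g\le8$ \cite{CLPW}. Hence the orbifold cohomology fails to be of Tate type already for $g=8$, and for all larger $g$.

Pagani \cite{Pa2} proved that the twisted sectors contribute nothing in degrees below $g-2$. Our last result describes the degrees that follow. Let $\beta_{h,j}$ be the dimension of $H^j(\M_{h,d})^{\s_d}$ for large $d$; it does not depend on $d$.

\begin{theorem}\label{stable}
Let $g>20$. In all rational degrees up to and including $(3g-3)/2$, the contribution of the twisted sectors to $P^{CR}(\M_g)$ is
\[t^{g-2}\sum_{h,j\ge0}\beta_{h,j}t^{h+j}=t^{g-2}(1+t+t^2+t^3+3t^4+\cdots).\]
\end{theorem}

Section~\ref{inertia} sets up the method in arbitrary genus, Section~\ref{sectors} computes the cohomology of the sectors, and Section~\ref{ages} introduces the grading. The three sectors of \'etale covers need separate arguments. One of them is the moduli stack of Prym curves of genus $3$. Its nonhyperelliptic locus was treated by Bergvall \cite{Bv1,Bv2}, and we attach the hyperelliptic locus by means of Siegel modular forms.

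The computer-assisted result of \cite{BW} is used only for the seven untwisted classes in Theorem~\ref{g5}. We do not consider the compactified orbifold cohomology of \cite{PT}, and we leave open whether all sectors are of Tate type for $g=6,7$.

\subsection{Notation}
Stacks are Deligne--Mumford stacks over $\C$. Cohomology has rational coefficients, so it depends only on the coarse space. We write $P(X)=\sum[H^i(X)]t^i$ and $P_c(X)=\sum[H^i_c(X)]t^i$, with coefficients in the Grothendieck ring of Hodge structures, or of variations of Hodge structure if $X$ moves in a family. The polynomials $P(X,\mathbb V)$ and $P_c(X,\mathbb V)$ are defined in the same way for a local system $\mathbb V$. We put $u=Lt$.

For a curve $C$ we set $H=H^\bullet(C)$, $V=H^1(C)$ and $V_j=\Sym^jV$, and $V_{1,1}$ is the primitive part of $\bigwedge^2V$. The irreducible representations of the symmetric group $\s_d$ are denoted by $\Sc_\lambda$.

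\section{The inertia stacks}\label{inertia}

\subsection{The twisted sectors of $\M_g$}

\begin{definition}
A \emph{$g$-admissible datum} $A=(g',N;a_1,\dots,a_d)$ consists of integers $g'\ge0$, $N\ge2$ and a multiset of integers $0<a_j<N$ such that
\begin{equation}\label{RH}
2g-2=N(2g'-2)+\sum_j\bigl(N-\gcd(a_j,N)\bigr),\qquad\sum_ja_j\equiv0\pmod N.
\end{equation}
We put $k=\gcd(N,a_1,\dots,a_d)$, $m=N/k$ and $b_j=a_j/k$, and we require $k=1$ if $g'=0$.
\end{definition}

Exponents in a datum indicate repetitions. Let $S_A\subset\s_d$ be the stabilizer of $(a_1,\dots,a_d)$. Consider smooth curves $C$ of genus $g'$ with distinct points $z_1,\dots,z_d$ and a class $\xi\in\Pic C$ such that
\[\eta=\xi^m\bigl(-\textstyle\sum b_jz_j\bigr)\]
has order exactly $k$. Let $\M_A$ be the quotient by $S_A$ of the moduli stack of these objects. It is smooth of dimension $3g'-3+d$. The following rests on work of Pardini and Catanese.

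\begin{fact}[{\cite[Section 2]{PT}}]
The twisted sectors of $\M_g$ correspond bijectively to the $g$-admissible data. The sector of $A$ has the same coarse space as $\M_A$.
\end{fact}

Replacing each $a_j$ by $N-a_j$ gives a datum $-A$ with $\M_{-A}\cong\M_A$. For $d=0$ we write $\R_{g'}[N]$ for $\M_A$, and $\R_{g'}=\R_{g'}[2]$. The bielliptic sector is $\mathcal B_g=\M_{(1,2;1^{2g-2})}$.

\subsection{Covers of a fixed curve}\label{fixed}
Assume $g',d>0$. Forgetting $\xi$ while remembering $\eta$ is a finite \'etale map, a torsor under $\Pic(C)[m]$. By transfer, $H^\bullet(\M_A)$ is the direct sum of the cohomology of the target, which we call the \emph{old part}, and the kernel of the trace, which we call the \emph{new part}. If $k=1$, the old part is $H^\bullet(\M_{g',d})^{S_A}$.

Fix $(C,\eta)$ and consider the following \'etale cover of $C^d$:
\[\overline X=\{(z,\xi)\in C^d\times\Pic C:\ \xi^m=\eta(\textstyle\sum b_jz_j)\}.\]
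Let $X$ be the quotient by $S_A$ of the open subset where the $z_j$ are distinct. For a partition $\pi$ of $\{1,\dots,d\}$ into $|\pi|$ blocks, let $C^\pi\subset C^d$ be the corresponding diagonal, and let $X_\pi\subset\overline X$ be its preimage. The cohomology groups of these spaces also have old and new parts.

Let $\Lambda_r$ be the homology of degree $r-1$ of the space of $r$ distinct ordered points in $\C$. We have $\Lambda_2=\Sc_2$, $\Lambda_3=\Sc_{2,1}$ and $\Lambda_4=\Sc_{3,1}\oplus\Sc_{2,1,1}$. By Arnold's computation of the cohomology of braid groups, $\Lambda_r$ has no $\s_r$-invariants for $r\ge3$. Let $\Lambda_\pi$ be the graded tensor product of the $\Lambda_{|B|}$ over the blocks $B$ of $\pi$.

\begin{proposition}\label{complex}
The space $\Gr^W_qH_c^{p+q}(X)$ is the $p$-th cohomology of a complex
\[K^{p,q}=\Bigl(\bigoplus_{|\pi|=d-p}\Lambda_\pi\otimes H^q(X_\pi)\Bigr)^{S_A}.\]
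The differential is a sum of restriction maps tensored with fixed maps $\Lambda_{\pi'}\to\Lambda_\pi$, where $\pi$ arises by merging two blocks of $\pi'$. For each $\pi$ with $|\pi|<d$, the latter maps are jointly surjective. The statement holds in families and respects old and new parts.
\end{proposition}

\begin{proof}
Let $j$ be the inclusion in $C^d$ of the complement of the diagonals. Getzler \cite{Ge2} constructs an $\s_d$-equivariant resolution of $j_!\Q$, also in the relative setting, whose $p$-th term is $\bigoplus_{|\pi|=d-p}\Lambda_\pi\otimes\Q_{C^\pi}$. Exactness at a general point of $C^\pi$ gives the surjectivity. Pull the resolution back to $\overline X$ and take invariants in the hypercohomology spectral sequence. The $X_\pi$ are smooth and projective, so row $q$ is pure of weight $q$ and the sequence degenerates at the second page.
\end{proof}

Suppose that all $a_j$ are equal. Then only partitions into pairs and singletons contribute. If $\pi$ has $p$ pairs and $d-2p$ singletons, $K^{p,\bullet}$ is the part of $H^\bullet(X_\pi)$ that is alternating in the pairs and symmetric in the singletons. Up to a nonzero factor, the differential restricts to the locus where two singletons coincide and then alternates. Let $\tilde H$ be a copy of $H$ with reversed parity. With graded symmetric powers,
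\begin{equation}\label{old}
K^{p,\bullet}_{\rm old}=\Sym^{d-2p}H\otimes\Sym^p\tilde H,
\end{equation}
and the differential replaces two factors $y,y'\in H$ by $\widetilde{yy'}$ in all possible ways. This is the usual complex for unordered configuration spaces; compare \cite{Kn}.

To pass from a fibre to $\M_A$ we use the Leray spectral sequence and the weight filtration on the cohomology of the fibre, separately for the old and the new part. All differentials are morphisms of mixed Hodge structures. So they can only cancel classes of equal weight in consecutive degrees.

\begin{lemma}\label{vanish}
If $A=(g',2;1^{2n})$ with $g'\ge2$ and $n>0$, the new part of $H^i(\M_A)$ vanishes for $i<n$.
\end{lemma}

\begin{proof}
A nontrivial character of $\Pic(C)[2]$ defines a nontrivial rank one local system $\chi$ on $C$, which has cohomology only in degree $1$. If $\pi$ has $p$ pairs and $2n-2p$ singletons, the corresponding summand of $H^\bullet(X_\pi)$ is $H^1(C,\chi)^{\otimes(2n-2p)}\otimes H^{\otimes p}$. Hence $K^{p,q}_{\rm new}=0$ unless $q\le2n$ and $p\le n$. As $\dim X=2n$, Poincar\'e duality gives $H^i(X)_{\rm new}=0$ for $i<n$. Now apply the Leray spectral sequence over $\M_{g'}$.
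\end{proof}

\section{The inertia stacks of $\M_4$ and $\M_5$}\label{sectors}

By Wiman's bound $N\le4g+2$, solving \eqref{RH} is a finite enumeration. For each $N$ one first lists the possible divisors $\gcd(a_j,N)$, and then the $a_j$. In genus $4$ there are $65$ data with $g'=0$ and $7$ with $g'>0$. In genus $5$ the numbers are $64$ and $12$.

The data are listed in Tables~\ref{t0}--\ref{t2}, with one representative of each pair $\{A,-A\}$. In Tables~\ref{t0} and~\ref{t2}, a double sign occurs exactly when $A\ne-A$, and the upper sign belongs to $A$. Every entry of Table~\ref{t1} stands for two sectors. The ages are computed in Section~\ref{ages}. The aim of this section is the following result.

\begin{proposition}\label{all}
The polynomials $P(\M_A)$ are as stated in Tables~\ref{t0} and~\ref{t2}. For the data of Table~\ref{t1} we have $P(\M_A)=1$.
\end{proposition}

\begin{table}[htp]\small
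\[\begin{array}{|c|l|l|c|}\hline
g&(N;a_1,\dots,a_d)&P(\M_A)&2\age\\\hline
4&(2;1^{10})&1&2\\
&(3;1^6)&1&6\mp\frac43\\
&(3;1^3,2^3)&1+u+u^3&6\\
&(4;1,2^4,3)&1+u+u^2+u^3&6\\
&(4;1^3,2,3)&1+u+u^2&7\mp\frac12\\
&(5;1^3,2)&1&8\mp\frac25\\
&(5;2^3,4)&1&8\pm\frac45\\
&(5;1^2,4^2),\ (5;2^2,3^2)&1+u&8\\
&(5;1,2,3,4),\ (6;1,2,4,5)&1+2u&8\\
&(6;2^3,3^2)&1+u&7\mp\frac23\\
&(6;1,2,3^3)&1+u+u^2&7\mp\frac13\\
&(6;1^2,2^2)&1+u&8\mp\frac23\\
&(6;1^3,3)&1&8\mp\frac13\\
&(8;1,4^2,7),\ (8;3,4^2,5),\ (10;2,5^2,8),\ (10;4,5^2,6)&1+u&8\\\hline
5&(2;1^{12})&1&3\\
&(3;1^5,2^2)&1+u+u^4&8\mp\frac23\\
&(4;1^2,2^5)&1+u+u^4&8\mp\frac12\\
&(4;1^4,2^2)&1+u&9\mp1\\
&(4;1^2,2^2,3^2)&1+3u+3u^2+2u^3&9\\
&(6;2,3^4,4)&1+u+u^2+u^3&9\\
&(6;1,2^2,3,4)&1+3u+3u^2&10\mp\frac13\\
&(6;1^2,3^2,4)&1+2u+u^2&10\pm0\\
&(6;1^2,5^2),\ (10;1,5^2,9),\ (10;3,5^2,7)&1+u&11\\
&(8;1^2,2,4),\ (8;2,4,5^2)&1+u&11\pm0\\
&(8;1,4,5,6)&1+2u&11\pm\frac12\\\hline
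\end{array}\]
\caption{Sectors of positive dimension with $g'=0$.}\label{t0}
\end{table}

\begin{table}[htp]\small
\[\begin{array}{|c|c|l|l|}\hline
g&N&(a_1,a_2,a_3)&\Delta\text{, in the same order}\\\hline
4&9&(1,1,7),(1,4,4),(2,2,5)&\frac19,\frac79,\frac59\\
&10&(1,1,8),(1,2,7),(1,3,6),(3,3,4)&1,-\frac15,\frac35,1\\
&12&(1,2,9),(1,4,7),(2,3,7)&\frac56,\frac23,-\frac16\\
&15&(1,5,9),(2,3,10),(3,5,7),(4,5,6)&\frac{11}{15},\frac{13}{15},-\frac7{15},-\frac1{15}\\
&16&(1,7,8),(3,5,8)&1,1\\
&18&(1,8,9),(2,7,9),(4,5,9)&\frac{17}9,\frac59,\frac79\\\hline
5&11&(1,1,9),(1,2,8),(1,3,7),(1,4,6),(1,5,5)&\frac6{11},\frac{12}{11},\frac8{11},\frac2{11},\frac{10}{11}\\
&11&(2,2,7),(2,3,6),(2,4,5),(3,3,5),(3,4,4)&\frac{14}{11},\frac4{11},\frac6{11},\frac2{11},-\frac4{11}\\
&12&(1,1,10),(2,5,5)&\frac32,-\frac12\\
&15&(1,4,10),(2,5,8)&\frac43,\frac23\\
&20&(1,9,10),(3,7,10)&\frac32,\frac12\\
&22&(1,10,11),(2,9,11),(3,8,11),(4,7,11),(5,6,11)&\frac{27}{11},\frac3{11},\frac9{11},\frac7{11},\frac1{11}\\\hline
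\end{array}\]
\caption{Zero-dimensional sectors. Here $g'=0$ and $2\age(\pm A)=3g-3\pm\Delta$.}\label{t1}
\end{table}

\begin{table}[htp]\small
\[\begin{array}{|c|l|l|c|}\hline
g&A&P(\M_A)&2\age\\\hline
4&(1,2;1^6)&1+L^2t^3+L^5t^5+2L^6t^6&3\\
&(1,3;1^3)&1&6\mp\frac23\\
&(1,4;1,3),\ (1,6;3^2)&1+2u+3u^2&7\\
&(2,2;1^2)&1+Lt^2+L^2t^3+L^3t^4+L^5t^5&4\\
&(2,3;\varnothing)&1+u&6\\\hline
5&(1,2;1^8)&1+L^2t^3+L^5t^5+L^7t^8&4\\
&(1,3;1^2,2^2)&1+(L^2+L^3)t^3+4L^4t^4&8\\
&(1,4;2^4)&1+Lt+L^2t^3+(L^3+2L^4)t^4&8\\
&(1,4;1^2,2)&1+u+2u^2+2u^3&9\mp\frac12\\
&(1,5;1,4),\ (1,5;2,3)&1+u+3u^2&10\\
&(1,6;2,4),\ (1,8;4^2)&1+2u+3u^2&10\\
&(2,2;1^4)&1+Lt^2+2L^2t^3+L^3t^4+(L^3+L^5)t^5&5\\
&&\quad{}+3L^6t^6+2L^7t^7+L^7t^8&\\
&(2,4;\varnothing)&1+2u+2u^2+u^3&9\\
&(3,2;\varnothing)&1+Lt^2+2L^2t^3+2L^6t^6&6\\\hline
\end{array}\]
\caption{Sectors with $g'>0$.}\label{t2}
\end{table}

\subsection{Base genus $0$}
These sectors are handled as in \cite{PT}, by means of the following standard result.

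\begin{fact}[see \cite{KL}]\label{pure}
Let $U$ be the complement of a nonempty projective hyperplane arrangement defined over $\Q$, and let a finite group $G$ act on $U$ over $\Q$. Then $H^i(U)$ is of type $(i,i)$. For almost all primes $q$, Frobenius acts on it by $q^i$, so that $|(U/G)(\F_q)|=\sum_i(-1)^i\dim H^i(U)^G\,q^{\dim U-i}$.
\end{fact}

For $g'=0$ the coarse space of $\M_A$ is $\M_{0,d}/S_A$. Let $\nu_r$ be the number of geometric points of $\Pp^1$ of degree exactly $r$ over $\F_q$. If $c_r(\sigma)$ is the number of $r$-cycles of $\sigma$, then for $G\subset\s_d$
\[|(\M_{0,d}/G)(\F_q)|=\frac1{|G|(q^3-q)}\sum_{\sigma\in G}\prod_r\prod_{0\le i<c_r(\sigma)}(\nu_r-ir).\]
This gives Proposition~\ref{all} for $g'=0$. For $d\le6$ the entries can also be read off from Getzler's equivariant polynomials \cite{Ge1}:
\begin{gather*}
\Sc_4+\Sc_{2,2}u,\qquad\Sc_5+\Sc_{3,2}u+\Sc_{3,1,1}u^2,\\
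\Sc_6+\Sc_{4,2}u+(\Sc_{4,1,1}+\Sc_{3,2,1})u^2+(\Sc_{4,1,1}+\Sc_{3,3}+\Sc_{2,2,1,1})u^3.
\end{gather*}
The same count gives $P(\M_{0,d}/\s_d)=P(\M_{0,7}/\s_6)=1$ and
\begin{equation}\label{m08}
\begin{aligned}
P(\M_{0,8}/(\s_6\times\s_2))&=1+u+u^4+u^5,\\
P(\M_{0,8}/(\s_4\wr\s_2))&=1+u+u^4+2u^5.
\end{aligned}
\end{equation}

\subsection{Base genus $1$}
Let $Y_1(k)$ be the stack of elliptic curves $E$ with a point of order $k$. Sending $(C,z,\xi)$ to $(\Pic^0C,\eta)$ gives a map $\M_A\to Y_1(k)$. Its fibre is $[X/E]$, where $E$ acts by translation. The map $X\to E\times[X/E]$ with first component $\sum z_j$ is a torsor under $E[d]$. This group acts trivially on cohomology because $E$ is connected. As in the case of configuration spaces \cite{Go}, it follows that
\[P_c(X)=\h\,P_c([X/E]),\qquad\h=1+Vt+Lt^2.\]

For $c\ge1$, let $\W_c$ be the local system on $Y_1(k)$ of functions with sum zero on the set $\{\zeta\in\Pic^0E:\zeta^c=\eta\}$. Sorting the $\zeta$ by their order $e$ gives
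\begin{equation}\label{shapiro}
P(Y_1(k),\W_c\otimes V_j)=-P(Y_1(k),V_j)+\sum_{e:\ e=k\gcd(e,c)}P(Y_1(e),V_j).
\end{equation}
For $e=1,2,3,4,5,6,8$ the curve $Y_1(e)$ is rational with $1,2,2,3,4,4,6$ cusps respectively. If it has $r$ cusps, then $P(Y_1(e))=1+(r-1)u$. The Eichler--Shimura isomorphism gives $P(Y_1(e),V_j)=\mathsf E_j(e)t$ for $e=1,2$ and $j>0$. It also gives $P(Y_1(e),V)=2L^2t$ for $e=3,4$, where there are two regular cusps and no cusp forms of weight $3$.

\begin{lemma}\label{components}
Let $c(\pi)$ be the greatest common divisor of $m$ and the sums $b_B=\sum_{j\in B}b_j$ over the blocks $B$ of $\pi$. The new part of $H^\bullet(X_\pi)$ is $\W_{c(\pi)}\otimes H^\bullet(E^\pi)$. The restriction maps are the usual ones tensored with the natural injections $\W_c\to\W_{c'}$ for $c\mid c'$.
\end{lemma}

\begin{proof}
Put $c=c(\pi)$ and send $(z,\xi)\in X_\pi$ to $\zeta=\xi^{m/c}(-\sum_B(b_B/c)z_B)$, so that $\zeta^c=\eta$. Each fibre is a coset of the kernel of a homomorphism $E^\pi\times E\to E$ given by a primitive integer vector. This kernel is connected, and its projection to $E^\pi$ is an isogeny. Passing to a coarser partition replaces $\zeta$ by a $(c'/c)$-th root of it.
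\end{proof}

If all $a_j$ are equal, the old part is given by a theorem of Pagaria \cite[Section 3]{Pg} on unordered configurations in $E$:
\begin{equation}\label{pagaria}
P([X/E])_{\rm old}=\sum_{0\le2j\le d-1}L^jV_jt^{2j}+\sum_{0\le2j\le d-4}L^{j+2}V_jt^{2j+3}.
\end{equation}

\begin{proposition}\label{double}
For $A=(1,2k;k^{2n})$ with $k,n\ge1$, we have
\begin{align*}
P(\M_A)={}&\sum_{j=0}^{n-1}L^jt^{2j}P(Y_1(k),V_j)+\sum_{j=0}^{n-2}L^{j+2}t^{2j+3}P(Y_1(k),V_j)\\
&+L^nt^{2n-1}P(Y_1(k),\W_2\otimes V_{n-1}).
\end{align*}
\end{proposition}

\begin{proof}
Here $m=2$ and $b_j=1$, so $c(\pi)=1$ as soon as $\pi$ has a singleton. The new complex is therefore $\W_2\otimes\Sym^n\tilde H$, placed in column $n$. The graded class of $\Sym^n\tilde H$ is
\[(V_n+LV_{n-2})t^n+(1+Lt^2)V_{n-1}t^{n-1}=\h V_{n-1}t^{n-1},\]
where $V_{-1}=0$. Thus $P_c([X/E])_{\rm new}=\W_2V_{n-1}t^{2n-1}$. The fibre has dimension $2n-1$, so $P([X/E])_{\rm new}=L^n\W_2V_{n-1}t^{2n-1}$. The old part is \eqref{pagaria}. Both parts are pure in each degree, and the Leray spectral sequence degenerates because the base is an affine curve.
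\end{proof}

\begin{proof}[Proof of Theorem~\ref{biell}]
Take $k=1$ and $n=g-1$, and use \eqref{shapiro}. For the last assertion, note that the first cusp form of level $1$ has weight $12$, and that $\Gamma_1(2)$ has cusp forms exactly in the even weights $\ge8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{all} for $g'=1$]
Proposition~\ref{double} covers $(1,2;1^6)$, $(1,2;1^8)$, $(1,4;2^4)$, $(1,6;3^2)$ and $(1,8;4^2)$. In the remaining cases, neither the old nor the new part will contain classes of equal weight in consecutive degrees, so nothing cancels.

\emph{The case $d=2$, $a_1\ne a_2$.} The old part of the fibre is the cohomology of $E\setminus\{0\}$. The new complex is $\W_m\otimes H$ in column $1$. Hence $P([X/E])=1+Vt+\W_mu$. We apply \eqref{shapiro} with $(k,m)=(1,4),(1,5),(2,3)$.

\emph{The case $(1,3;1^3)$.} Only the partition with one block has $c(\pi)>1$, and it contributes no invariants. By \eqref{pagaria}, $P([X/E])=1+LVt^2$, so $P(\M_A)=1$.

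\emph{The case $(1,4;1^2,2)$.} The old part is that of unordered pairs of distinct points of $E\setminus\{0\}$. The symmetric square of $E\setminus\{0\}$ is an $\mathbb A^1$-bundle over $E$, and we remove a copy of $E\setminus\{0\}$ from it. The complement is an affine surface, so the restriction between the one-dimensional groups $H^2_c$ is injective. Apart from the constants only copies of $V$ remain, and the old part of $P(\M_A)$ is $1$.

The new complex comes from the partitions $12|3$ and $123$. It is
\[\W_2\otimes H\otimes H\longrightarrow\W_4\otimes H\]
in columns $1$ and $2$. The map $\Lambda_{12|3}\to\Lambda_{123}$ is nonzero, by joint surjectivity and symmetry. So the differential is a nonzero multiple of the inclusion tensored with the cup product. Its kernel has class $\W_2(\h^2-\h)$ and its cokernel has class $(\W_4-\W_2)\h$. Dividing by $\h$ and dualizing gives
\[P([X/E])_{\rm new}=\W_2(u+LVt^2)+(\W_4-\W_2)u^2.\]
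The new part of $P(\M_A)$ is $u(1+u)+u^2(1+2u)$.

\emph{The case $(1,3;1^2,2^2)$.} The new complex comes from $13|24$, $14|23$ and $1234$. It is $\W_3\otimes\Sym^2\tilde H\to\W_3\otimes H$ in columns $2$ and $3$. The differential vanishes, since alternating classes on $E^2$ restrict to zero on the diagonal. Hence $P([X/E])_{\rm new}=\W_3(L^2V+L^3)t^3$, which contributes $L^3t^3+3L^4t^4$.

The old complex is $H$ tensored with the analogous complex for the varieties $E^\pi/E$. The four columns of the latter have classes
\[\h(1+Lt^2)^2,\qquad2\h(1+Lt^2)+\h^2,\qquad3\h+Vt,\qquad1.\]
Odd rows contribute nothing over $Y_1(1)$. The rows $q=6,4,2,0$ are
\[L^3,\qquad3L^2\to3L^2,\qquad3L\to7L+V_2\to3L,\qquad1\to3\to3\to1.\]
The classes of the diagonals in $H^2(E^{\pi'}/E)$ are linearly independent. By duality, the cohomology of $E^{\pi'}/E$ surjects onto the sum of the top cohomology groups of these diagonals. Together with the surjectivity in Proposition~\ref{complex}, this shows that the last arrow in each row is onto. The fibre is affine of dimension $3$, so the rows are also exact for $p+q<3$. What remains is $L^3t^6+(L+V_2)t^3$. After dualizing, this contributes $1+L^2t^3+L^4t^4$.
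\end{proof}

\subsection{Base genus $2$}
We begin with a counting formula. Let $q$ be odd and $\epsilon=\pm1$. Let $T_\epsilon$ be the one-dimensional torus over $\F_q$ with $q-\epsilon$ points, that is, $\Pp^1$ minus two rational or two conjugate points. Its zeta function is $Z(s)=(1-\epsilon s)/(1-qs)$. Let $\psi$ be the quadratic character of a geometrically connected \'etale double cover of $T_\epsilon$. The $L$-function of $\psi$ is $1$.

Define integers $\gamma_{ab}=\gamma_{ba}$ by $1+s_1+s_2=\prod(1-s_1^as_2^b)^{-\gamma_{ab}}$. Taking logarithms, we find
\[\gamma_{10}=\gamma_{21}=1,\quad\gamma_{20}=\gamma_{11}=\gamma_{31}=\gamma_{22}=-1,\quad\gamma_{42}=-3,\quad\gamma_{a0}=0\ \ (a>2).\]
For $i=0,1$, the product over the closed points $y$ of $T_\epsilon$ then satisfies
\begin{equation}\label{euler}
\prod_y\bigl(1+\psi(y)^is_1^{\deg y}+\psi(y)s_2^{\deg y}\bigr)=\prod_{ia+b\text{ even}}Z(s_1^as_2^b)^{\gamma_{ab}}.
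\end{equation}
Let $U_r\subset\Pp^{r-1}$ be the complement of the hyperplanes $v_i=0$ and $v_i=\pm v_j$. Recall that a point of order $2$ on a genus $2$ Jacobian is the difference of a unique unordered pair of Weierstrass points.

\begin{proposition}
$P(\R_2[4])=1+2u+2u^2+u^3$.
\end{proposition}

\begin{proof}
We describe the square roots of a point of order $2$ explicitly; compare \cite{Za}. Write the curve as $y^2=x\prod_{i=1}^4(x-v_i^2)$, with the two Weierstrass points over $0$ and $\infty$. Define a monic quadratic $G$ and a polynomial $l$ of degree at most $1$ by $\prod(v-v_i)=G(v^2)-v\,l(v^2)$. Then $y^2+x^2l^2=xG^2$, and $G$ is prime to $xl$. So $y+\sqrt{-1}\,xl$ has divisor $(0,0)+2D-5\infty$ with $D$ effective, and $\xi=\mathcal O(D-2\infty)$ is one of the required square roots.

As $D$ is not canonical, $\xi$ determines $D$, hence $G$ and $l$. The $16$ choices of signs of the $v_i$ therefore give all $16$ square roots. Rescaling $x$ rescales the $v_i$, and $x\mapsto1/x$ inverts them. Thus the coarse space of $\R_2[4]$ is $U_4/(\s_4\times\s_2)$, with $\s_2$ acting by inversion.

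Its number of points is the average over $\epsilon$ of $n_\epsilon/(q-\epsilon)$, where $n_\epsilon$ counts reduced divisors of degree $4$ on $T_\epsilon$ that are disjoint from their translate by $-1$. Let $\psi$ belong to the squaring map. Such a divisor is given by its reduced image together with one of $1+\psi(y)$ lifts of each point $y$ of the image. By \eqref{euler} with $i=0$, the number $n_\epsilon$ is the coefficient of $s^4$ in $Z(s)Z(s^3)Z(s^2)^{-2}Z(s^4)^{-1}$, namely
\[(q-\epsilon)\bigl(q^3-2q^2+(2+2\epsilon)q-1-4\epsilon\bigr).\]
The average is $q^3-2q^2+2q-1$, and Fact~\ref{pure} applies.
\end{proof}

\begin{proposition}
$P(\R_2[3])=1+u$.
\end{proposition}

\begin{proof}
We use the classical equation $y^2=F^2-G^3$, with binary forms $F,G$ of degrees $3$ and $2$. A point of order $3$ is $\mathcal O(D-K_C)$ for a unique effective divisor $D$. The divisor $3D$ is tricanonical and not invariant under the hyperelliptic involution. So it is cut out by $y-F$ for a unique $F$, and taking norms gives the equation. Conversely, if $F^2-G^3$ is squarefree, then $y-F$ cuts out such a divisor. The ambiguity of $G$ by cube roots of unity is absorbed by scalar matrices. Hence $\R_2[3]$ has the same coarse space as $Y\setminus\Sigma$, where
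\[Y=[\{(F,G)\text{ coprime}\}/GL_2]\]
and $\Sigma$ is the locus where $F^2-G^3$ has a multiple root. The stack $Y$ is the quotient of a smooth affine variety by an action with finite stabilizers, and it has dimension $3$.

On the divisor $Y_0$ where $G$ is a square we have the normal form $G=x_1^2$, $F=x_0^3+ax_0x_1^2+bx_1^3$. On its complement we have $G=cx_0x_1$, $F=x_0^3+ax_0^2x_1+bx_0x_1^2+x_1^3$. So these strata are finite quotients of $\C^2$ and $\C^2\times\C^*$. The invariant function $\operatorname{disc}(G)^3/\operatorname{Res}(F,G)$ vanishes exactly on $Y_0$. Hence the residue $H^1(Y\setminus Y_0)\to H^0(Y_0)(-1)$ is an isomorphism, and $P_c(Y)=L^3t^6$.

A multiple root of $F^2-G^3$ is spanned by a unique vector on which $F=G=1$. If two such vectors are taken as a basis, then
\[G=x_0^2+2ax_0x_1+x_1^2,\qquad F=x_0^3+3ax_0^2x_1+3ax_0x_1^2+x_1^3.\]
So any two multiple roots are exchanged by an automorphism of $(F,G)$. Therefore the finite map to $\Sigma$ from the stack $\Sigma'$ of pairs with a marked multiple root is bijective on coarse spaces.

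On $\Sigma'$, complete the marked vector to a $G$-orthogonal basis. Then $G=x_0^2+ax_1^2$ and $F=x_0^3+bx_0x_1^2+cx_1^3$, uniquely up to rescaling $x_1$. Thus $\Sigma'$ is the complement in $\Pp(2,2,3)$ of the resultant curve $c^2+a(a-b)^2=0$. This curve projects bijectively to the line with coordinates $[a:b]$, so $P_c(\Sigma)=L^2t^4$. We conclude that $P_c(Y\setminus\Sigma)=L^3t^6+L^2t^5$.
\end{proof}

For branched covers we need some local systems. The coarse spaces of $\M_2$ and $\R_2$ are $\M_{0,6}/\s_6$ and $\M_{0,6}/(\s_4\times\s_2)$. So $P_c(\M_2)=L^3t^6$ and $P_c(\R_2)=L^3t^6+L^2t^5$. Local systems on which the hyperelliptic involution acts by $-1$ have no cohomology. The statements about $\M_2$ in the next lemma are known, and the character sums in its proof are of the kind used by Bergstr\"om \cite{Be}.

\begin{lemma}\label{local}
$P_c(\M_2,V_{1,1})=t^3$, $P_c(\M_2,V_2)=0$ and $P_c(\R_2,V_2)=2t^3+2Lt^4$.
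\end{lemma}

\begin{proof}
Let $B$ be $\M_2$ or $\R_2$, and let $G$ be $\s_6$ or $\s_4\times\s_2$ accordingly. Let $\mathcal C^2$ be the fibre square of the universal curve over $B$. Then $H^i_c(B,V\otimes V)$ is the part of $H_c^{i+2}(\mathcal C^2)$ on which each of the two hyperelliptic involutions acts by $-1$. Exchanging the points acts by $1$ on $\bigwedge^2V$ and by $-1$ on $V_2$.

The locus where one point is a Weierstrass point contributes nothing. In the rest, the locus where the points are equal or conjugate consists of two copies of $\M_{0,7}/G$. It contributes $H_c^\bullet(\M_{0,7}/G)$ to $\bigwedge^2V$ and nothing to $V_2$. On the remaining open set, write the curve as $y^2=\prod_{i=1}^6(x-v_i^2)$, marked at $(0,\prod v_i)$ and at the point at infinity where $y/x^3=1$. So this set is a finite quotient of $U_6$, and the three involutions are induced by sign changes and by inversion of the $v_i$. By Fact~\ref{pure}, its contribution to $H_c^{3+j}(B,V\otimes V)$ has type $(j,j)$ and is determined by traces of Frobenius.

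Let $\chi$ be the quadratic character of $\F_q$, and let $\Phi$ be Frobenius acting on $V$ for the curve $y^2=f$. Then
\[(\operatorname{tr}\Phi)^2=\sum_{x_1,x_2\in\Pp^1(\F_q)}\chi(f(x_1)f(x_2)),\qquad\operatorname{tr}\Phi^2=-\sum_{x\in\Pp^1(\F_{q^2})}\chi(f(x)f(x^q)).\]
For a fixed rational or conjugate pair $x_1\ne x_2$, the function $f\mapsto\chi(f(x_1)f(x_2))$ is a character $\psi$ of divisors on $T_\epsilon$ as above. There are $q(q+\epsilon)$ such ordered pairs. Sum over the branch divisors and divide by $|PGL_2(\F_q)|$. The open set then contributes $\frac12(N_1-N_{-1})$ to the trace for $V_2$, and $\frac12(N_1+N_{-1})$ to the trace for $\bigwedge^2V$. Here $(q-\epsilon)N_\epsilon$ is the coefficient of $s_1^6$, respectively $s_1^4s_2^2$, in \eqref{euler} with $i=1$.

Since $Z(s)^{-1}=1-(q-\epsilon)(s+\epsilon s^2+s^3+\cdots)$, we get $N_\epsilon=-1$ for $\M_2$ and $N_\epsilon=(2+2\epsilon)(q-\epsilon)-3$ for $\R_2$. The traces for $V_2$ are thus $0$ and $2q-2$. Finally $P_c(\M_2,\bigwedge^2V)=t^3+L^4t^6$, and the second term belongs to the summand $\Q(-1)$.
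\end{proof}

\begin{proposition}
For $A=(2,2;1^2)$, the old and new parts of $P_c(\M_A)$ are
\[L^5t^{10}+L^4t^8+t^5\qquad\text{and}\qquad L^3t^7+L^2t^6.\]
For $A=(2,2;1^4)$ they are
\[L^7t^{14}+L^6t^{12}+L^5t^{11}+(L^4+L^2)t^9+Lt^8+t^6\quad\text{and}\quad L^5t^{11}+L^4t^{10}+2Lt^8+2t^7.\]
\end{proposition}

\begin{proof}
\emph{Old part.} The cohomology of $\M_{2,2}$ and $\M_{2,4}$ was computed by Tommasi (see \cite{BW}); we derive the invariants from \eqref{old}. Write $H=\Q e\oplus V\oplus\Q w$, with $e$ the unit and $w$ the class of a point. The differential is
\[\tfrac12\tilde e\,\partial_e^2+(\kappa+\tilde w\partial_w)\partial_e+\tilde w\iota.\]
Here $\kappa$ is the Koszul derivation $V\to\tilde V$, and $\iota$ is contraction of $\bigwedge^\bullet V$ with the intersection form. The monomials divisible by neither $\tilde e$ nor $e^2$ span a subcomplex $R\oplus eR$, where $R$ does not involve $e$. The first term of the differential makes the quotient acyclic. The subcomplex $R$ has cohomology
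\[\Q[w]\otimes\Sym\tilde V\otimes(\ker\iota\oplus\tilde w\operatorname{coker}\iota),\]
where $\ker\iota=\Q\oplus V\oplus V_{1,1}$ and $\operatorname{coker}\iota=V_{1,1}\oplus\bigwedge^3V\oplus\bigwedge^4V$. Its parts of even weight for $d=1,2,3,4$ points are spanned by
\[w;\qquad w^2,\ V_{1,1};\qquad w^3,\ wV_{1,1},\ V\tilde V;\qquad w^4,\ w^2V_{1,1},\ wV\tilde V,\ \Sym^2\tilde V,\ \tilde wV_{1,1}.\]
The connecting map $\kappa+\tilde w\partial_w$ goes from $d-1$ to $d$ points. It kills $w$ and $w^3$, is injective on $wV_{1,1}$, and maps $V\tilde V$ onto $\Sym^2\tilde V$. So the part of even weight of $P_c(X)_{\rm old}$ is $L^2t^4+(L+V_{1,1})t^2$ for $d=2$, and for $d=4$ it is
\[L^4t^8+(L^3+L^2V_{1,1})t^6+L(L+V_{1,1}+V_2)t^5+(L+V_{1,1})t^3.\]

\emph{New part.} Write $d=2n$ and $\Theta_r=\{(D,\xi)\in\Sym^{2r}C\times\Pic^rC:\xi^2=\mathcal O(D)\}$. Twisting $\xi$ down by the $p$ double points gives
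\[K^{p,\bullet}=H^\bullet(\Theta_{n-p})\otimes\Sym^p\tilde H.\]
The group $\Pic(C)[2]$ acts trivially on the cohomology of $\Pic^rC$. As $\Theta_2$ is a projective bundle over $\Pic^2C$, it has no new cohomology. The surface $\Theta_1$ is the blow-up of $\Pic^1C$ at the $16$ theta characteristics. Its new cohomology is spanned by the differences of the exceptional curves. The new cohomology $\W$ of $\Theta_0=\Pic(C)[2]$ is isomorphic to the direct image of $\Q$ under $\R_2\to\M_2$.

The differential comes from the map $\Theta_0\times C\to\Theta_1$, $(\tau,z)\mapsto(2z,\tau(z))$. The exceptional curve over $\theta$ has degree $1$ on $\{\tau\}\times C$ if $\theta\otimes\tau$ is odd, and degree $0$ otherwise. This is the incidence matrix $M$ of the Kummer configuration $16_6$. It is invertible, since $MM^t$ has diagonal entries $6$ and all other entries $2$. Hence the new complex is
\[\W(-1)\otimes\Sym^{n-1}\tilde H\xrightarrow{\ \tilde w\ }\W\otimes\Sym^n\tilde H\]
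in columns $n-1$ and $n$, with $\W(-1)$ in degree $2$. So $P_c(X)_{\rm new}$ equals $\W(t+Vt^2)$ for $n=1$, and $\W(Vt^3+V_2t^4+L^2t^5)$ for $n=2$.

Now apply Lemma~\ref{local}. In each of the four resulting polynomials, no weight occurs in two different degrees, so nothing cancels.
\end{proof}

Poincar\'e duality gives the corresponding entries of Table~\ref{t2}.

\subsection{Base genus $3$}
Let $M$ be the coarse moduli space of genus $3$ curves with full level $2$ structure. It is smooth, and the Torelli map identifies it with the complement in $\mathbb H_3/\Gamma(2)$ of the locus of products, which has codimension $2$. The hyperelliptic divisor $D\subset M$ is a disjoint union of copies of $\M_{0,8}$. Its complement $Q$ parametrizes seven points in general position in $\Pp^2$, so $M$ is rational. Let $G\subset Sp_6(\F_2)$ be the stabilizer of a nonzero vector $\eta$. Then $M/G$ is the coarse space of $\R_3$, and $Q/G$ parametrizes plane quartics with a Steiner complex. We use two known results.

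\begin{fact}[Bergvall \cite{Bv1,Bv2}]\label{bergvall}
Each $H^i(Q)$ is of type $(i,i)$, and $P(Q/G)=1+u+2u^5+5u^6$.
\end{fact}

\begin{fact}[Freitag--Pommerening \cite{FP}]\label{freitag}
A holomorphic $i$-form on $\mathbb H_3$ with $i<6$ that is invariant under a congruence subgroup induces a regular form on every smooth projective model of the quotient.
\end{fact}

\begin{lemma}\label{residue}
The residue $\rho_i\colon H^i(Q)\to H^{i-1}(D)(-1)$ is injective for $0<i<6$, and $(\ker\rho_6)^G$ has dimension $2$.
\end{lemma}

\begin{proof}
The Gysin sequence gives
\begin{equation}\label{gysin}
0\to\operatorname{coker}\rho_{i-1}\to H^i(M)\to\ker\rho_i\to0.
\end{equation}
The outer terms have types $(i-1,i-1)$ and $(i,i)$. Hence $\ker\rho_i\otimes\C=F^iH^i(M,\C)$, which is the space of holomorphic $i$-forms on $M$ with logarithmic poles at infinity. By Hartogs' theorem, such a form pulls back to a holomorphic form on all of $\mathbb H_3$. For $0<i<6$ it vanishes, by Fact~\ref{freitag} and the rationality of $M$.

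The invariant $6$-forms on $\mathbb H_3$ are the Siegel modular forms of weight $4$. All of them have logarithmic poles on a toroidal compactification of a neat cover, by Koecher's principle and \cite[Proposition 3.4]{Mu}. So we must show that the $G$-invariant modular forms of weight $4$ and level $2$ form a space of dimension $2$.

There are no cusp forms of weight $4$ and level $2$ in genus $1$ or $2$ \cite{Ig}. There are none in genus $3$ either, since they would give regular $6$-forms on a smooth projective model of $M$. Restricting to boundary components of increasing dimension, we see that a form of weight $4$ is determined by its values at the zero-dimensional cusps. These cusps are the Lagrangian subspaces of $\F_2^6$. They form two $G$-orbits, according to whether they contain $\eta$. So the dimension is at most $2$.

The eighth powers of the $36$ even theta constants have weight $4$, and $Sp_6(\F_2)$ permutes them doubly transitively. The permutation representation is therefore the sum of a trivial and an irreducible one. The $36$ forms are not all equal and their sum is nonzero, so they are linearly independent. Regard the even characteristics as quadratic forms on $\F_2^6$. The group $G$ preserves their value at $\eta$, and both values occur. So the dimension is at least $2$.
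\end{proof}

\begin{proposition}
$P(\R_3)=1+Lt^2+2L^2t^3+2L^6t^6$.
\end{proposition}

\begin{proof}
On a hyperelliptic curve, $\eta$ corresponds to a splitting of the Weierstrass points as $2+6$ or $4+4$. By \eqref{m08}, $P(D/G)=2+2u+2u^4+3u^5$. By Fact~\ref{bergvall} and Lemma~\ref{residue}, the maps $\rho_1,\rho_5,\rho_6$ have ranks $1,2,3$ on $G$-invariants, and the other residues vanish there. The claim follows from \eqref{gysin}.
\end{proof}

This completes the proof of Proposition~\ref{all}.

\section{The age grading}\label{ages}

\subsection{A formula for the age}
Let $\{x\}$ be the fractional part of $x$. Put $((x))=\{x\}-\frac12$ if $x$ is not an integer, and $((x))=0$ otherwise. For a reduced fraction $0<c/e<1$, let $0<c^*<e$ be the inverse of $c$ modulo $e$, and let $s(c,e)$ be the Dedekind sum. Define
\[\delta(c/e)=2\sum_{r=0}^{e-1}\Bigl(\!\Bigl(\frac re\Bigr)\!\Bigr)\Bigl\{\frac{rc+1}e\Bigr\}=2s(c,e)+\frac{2c^*}e-1.\]

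\begin{lemma}\label{age}
We have $2\age(A)=3g-3-\dim\M_A+\sum_j\delta(a_j/N)$. Moreover $\delta(1-x)=-\delta(x)$ and $|\delta(c/e)|\le(e-1)/6$.
\end{lemma}

\begin{proof}
Write $a_j/N=c_j/e_j$ in lowest terms. By \cite[Section 5.2]{PT}, the age is $\sum_{r=0}^{N-1}rn_r/N$, where the dimensions of the eigenspaces in the tangent space of $\M_g$ are
\[n_r=3g'-3+\sum_j\bigl(\{rc_j/e_j\}+\sigma_{rj}\bigr).\]
Here $\sigma_{rj}=0$ if $e_j\mid rc_j+1$, and $\sigma_{rj}=1$ otherwise. The $j$-th summand equals $1-1/e_j+\{(rc_j+1)/e_j\}$. Twice the age minus the codimension is $2\sum_r((r/N))n_r$. Terms of $n_r$ that do not depend on $r$ drop out of this sum. The sum of $((r/N))$ over $r\equiv r_0\pmod{e_j}$ is $((r_0/e_j))$. This gives the formula.

The symmetry is clear from the second expression for $\delta$. For the bound, subtract from $\{(rc+1)/e\}$ its mean and apply the Cauchy--Schwarz inequality. The two sums of squares are $(e-1)(e-2)/(12e)$ and $(e^2-1)/(12e)$.
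\end{proof}

\subsection{The orbifold Poincar\'e polynomials of $\M_4$ and $\M_5$}

\begin{proof}[Proof of Theorems~\ref{g4} and~\ref{g5}]
By \cite[Theorem 1.4]{To} and \cite[Theorem 1.1]{BW},
\begin{align*}
P(\M_4)&=1+Lt^2+L^2t^4+L^3t^5,\\
P(\M_5)&=1+Lt^2+L^2t^4+L^3t^5+L^3t^6+L^4t^7+L^{12}t^{14}.
\end{align*}
Proposition~\ref{all} gives the cohomology of the twisted sectors, and Lemma~\ref{age} gives the last columns of Tables~\ref{t0}--\ref{t2}. We add $\sum_At^{2\age(A)}P(\M_A)$ to $P(\M_g)$ and set $L=1$.
\end{proof}

\begin{remark}
The tables pass two checks that are not used in the proofs. The orbifold Euler characteristics of all sectors, including the untwisted one, add up to $2$ for $g=4$ and to $3$ for $g=5$. As required, these are the Euler characteristics of the coarse spaces of $\M_4$ and $\M_5$. The ordinary Euler characteristics of all sectors add up to $58$ and $67$. These must be the orbifold Euler characteristics of the stacks of curves with two commuting automorphisms. Counting abelian covers and applying the Harer--Zagier formula gives the same two numbers.
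\end{remark}

\subsection{The twisted sectors in large genus}

\begin{lemma}\label{large}
If $g>20$ and $N\ge3$, then $2\age(A)>(3g-3)/2$.
\end{lemma}

\begin{proof}
Put $\gamma=g-1$, $e_j=N/\gcd(a_j,N)$ and $B=\dim\M_A+\frac16\sum(e_j-1)$. By Lemma~\ref{age}, it suffices to show that $B<3\gamma/2$. Equation \eqref{RH} reads $\sum N(1-1/e_j)=2\gamma-N(2g'-2)$. It implies
\[\dim\M_A\le1+4\gamma/N,\qquad\sum(e_j-1)\le2\gamma+2N.\]
If $N=3$, then $\dim\M_A=\gamma$, so $B\le(4\gamma+3)/3$. If $4\le N\le3\gamma$, then convexity in $N$ gives
\[B\le1+4\gamma/N+(\gamma+N)/3\le(4\gamma+7)/3.\]
Both bounds are smaller than $3\gamma/2$.

Suppose that $N>3\gamma\ge60$. Then $g'=0$ and $\sum(1-1/e_j)<8/3$. Also $N$ is the least common multiple of any $d-1$ of the $e_j$. If $d\ge4$, at most one $e_j$ exceeds $5$, so $N$ divides $60$, which is impossible. Thus $d=3$, and some $e_j$ is at most $8$. Wiman's bound $N\le4\gamma+6$ now gives $B\le(8\gamma+17)/6<3\gamma/2$.
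\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
First, $H^j(\M_{h,d})^{\s_d}$ is independent of $d$ for $d>j$. For $h=0$ it is the cohomology of a point, and for $h=1$ the claim follows from \eqref{pagaria}. For $h\ge2$ we use Church's theorem \cite{Ch}: in degrees less than $d$, transfer identifies the cohomology of the spaces of $d$ and of $d+1$ distinct unordered points on a surface. Transfer is defined in families, so the claim follows from the Leray spectral sequence over $\M_h$.

By Lemma~\ref{large}, only involutions contribute in the stated range. Their data are $(h,2;1^{2n})$ with $n=g+1-2h\ge0$, and twice the age is $g-2+h$. The group $H^j$ of this sector lies in the range exactly when $2j\le n$. If $j=0$, it has dimension $1=\beta_{h,0}$. If $j>0$, then $j<n$. There is no new part for $h=0$, and the new part of $H^j$ vanishes by Proposition~\ref{double} for $h=1$ and by Lemma~\ref{vanish} for $h\ge2$. The old part has dimension $\beta_{h,j}$.

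For the first terms, recall that $H^1(\M_{h,d})=0$. We have seen that $\beta_{0,j}=0$ for $j>0$, that $\beta_{1,2}=0$, and that $\beta_{1,3}=\beta_{2,2}=1$.
\end{proof}

\end{document}
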